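\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\V}{\mathbf{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\Proof}{\noindent{\sc Proof}\quad}
\newcommand{\QED}{\ \ensuremath{\blacksquare}\medskip}

\begin{document}
\title{All meager filters may be covered by $F_\sigma$ null sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that consistently every meager filter, and every meager subgroup of
$2^\omega$ or $\mathbb R$, is contained in an $F_\sigma$ set of measure zero.
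We also prove that there is a meager nonmeasurable filter whenever
$\non(\N)\le\cov(\N)$, in particular whenever there is a nonmeasurable set of
size $\aleph_1$. For any other regular values of these two cardinals, all
meager filters may be null.
\end{abstract}

This paper determines how small, in the sense of measure, all meager filters
can be.

Filters on $\omega$ are assumed to be proper and to contain the cofinite sets.
We regard them as subsets of the group $2^\omega$ with its usual measure
$\mu$. Let $\N$ and $\M$ be the ideals of null and of meager sets, and let
$\E$ be the ideal of sets contained in an $F_\sigma$ null set. It is well known
that $\E\subsetneq\M\cap\N$. By a theorem of Sierpi\'nski, measurable filters
are null and filters with the Baire property are meager.

Our starting point is the main result of Bartoszy\'nski, Goldstern, Judah and
Shelah \cite{BGJS}.
\begin{theorem}\label{old}
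After adding $\omega_2$ Cohen reals to a model of GCH, if
$A,B\subseteq2^\omega$ and $A+B$ is meager, then $A\in\N$ or $B\in\N$. In
particular all meager filters are null.\QED
\end{theorem}
Say that the {\em rectangle property} holds if every $F_\sigma$ subset of
$2^\omega\times2^\omega$ which contains a product of two non-null sets contains
a product of two closed sets of positive measure. Friedman proved its
consistency (see \cite{Bu}). It holds in the Cohen model, and Po\'or \cite{Po}
used it to show that meager subgroups of locally compact groups are null
there. Ros{\l}anowski and Shelah \cite{RS} gave a different model where the
meager subgroups of $2^\omega$ and $\mathbb R$ are null.

For definable objects, Bartoszy\'nski \cite{Ba} and Laczkovich \cite{L}
obtained a better conclusion.
\begin{theorem}\label{analytic}
Analytic filters and proper analytic subgroups of $\mathbb R$ belong to
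$\E$.\QED
\end{theorem}
Under additional hypotheses there are filters \cite{Ba} and subgroups of
$2^\omega$ \cite{BKR} in $(\M\cap\N)\setminus\E$. Banakh, Karchevska and
Ravsky \cite[Problem 7.1]{BKR} asked whether such a subgroup always exists.

We show that in a suitable model $\N$ can be replaced by $\E$ in
Theorem~\ref{old}, so their problem is undecidable in ZFC. The stronger
statement is false in both models mentioned above. We then find the regular
values of $\cov(\N)$ and $\non(\N)$ for which all meager filters can be null,
and solve the problem left open in \cite{BGJS}.

\section{A model where all meager filters belong to $\E$}
Our main result is the following.
\begin{theorem}\label{main}
It is consistent with ZFC that every filter with the Baire property, and every
meager subgroup of $2^\omega$ or $\mathbb R$, is contained in an $F_\sigma$
null set.
\end{theorem}
\Proof
We deduce this from a theorem about sums. Let $\D$ be the tree version of
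Hechler forcing. A condition is a tree $T\subseteq\omega^{<\omega}$ with a stem
$s$ such that whenever $s\subseteq t\in T$, we have $t^\frown m\in T$ for all
but finitely many $m$. The order is inclusion. Conditions with the same stem
are compatible, and $\D$ adds a dominating real.

\begin{theorem}\label{sum}
Let $\V$ be any model of ZFC and let $\cf(\delta)\ge\omega_2$. The finite
support iteration of $\D$ of length $\delta$ forces that for all
$A,B\subseteq2^\omega$, if $A+B$ is meager then $A\in\E$ or $B\in\E$. The same
holds for subsets of $\mathbb R$.
\end{theorem}
\Proof
The first two lemmas will be used again in Section 2. For them, let
$\langle P_\alpha,\dot Q_\alpha:\alpha<\delta\rangle$ be any finite support
iteration of ccc posets having infinite antichains, with $\cf(\delta)>\omega$.
Let $G$ be generic and write $\V_\alpha=\V[G_\alpha]$. Borel sets are
identified with their codes. Recall that if $\cf(\alpha)>\omega$, then every
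real of $\V_\alpha$ appears at an earlier stage.

For $i\in\omega$ let $\{U^i_j:j\in\omega\}$ list the clopen sets of measure at
most $2^{-i}$. For each $\beta<\delta$ fix a name for an infinite maximal
antichain $\{q^\beta_j:j\in\omega\}$ of $Q_\beta$. Let $c_\alpha(i)$ be the $j$
for which $q_j^{\alpha+i}$ is in the generic filter, and put
$$O_{\alpha,m}=\bigcup_{i\ge m}U^i_{c_\alpha(i)},\qquad
H_\alpha=\bigcap_m O_{\alpha,m}.$$
Then $H_\alpha$ is a null set coded in $\V_{\alpha+\omega}$. The next lemma is
standard (compare \cite{BS}).

\begin{lemma}\label{cover}
$H_\alpha$ contains all closed null sets coded in $\V_\alpha$. If
$Q_{\alpha+\omega}$ adds a dominating real, then some $F_\sigma$ null set
$L_\alpha$ contains them all.
\end{lemma}
\Proof
Let $E$ be a closed null set coded in $\V_\alpha$. For every $i$ there is $j$
with $E\subseteq U^i_j$. Since supports are finite, genericity shows that
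$\{i:E\subseteq U^i_{c_\alpha(i)}\}$ is infinite. Hence $E\subseteq H_\alpha$.

A dominating real over $\V_{\alpha+\omega}$ gives a partition of $\omega$ into
finite intervals $D_k$ such that every infinite subset of $\omega$ in
$\V_{\alpha+\omega}$ meets almost all $D_k$. Take
$$L_\alpha=\Big\{x:\forall^\infty k\ \
x\in\bigcup_{i\in D_k}U^i_{c_\alpha(i)}\Big\}.$$
This is an $F_\sigma$ subset of $H_\alpha$ containing every $E$ as above.\QED

\begin{lemma}\label{reflect}
Let $\theta<\cf(\delta)$ be regular and uncountable. Suppose that
$B\subseteq2^\omega$ is in $\V_\delta$, and that for no $\beta<\delta$ is $B$
covered by the closed null sets coded in $\V_\beta$. Then for arbitrarily large
$\alpha<\delta$ there is a sequence
$\langle b_\xi:\xi<\theta\rangle\in\V_\alpha$ of elements of $B$ such that each
closed null set coded in $\V_\alpha$ contains $b_\xi$ for fewer than $\theta$
many $\xi$.
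\end{lemma}
\Proof
Let $p\in G$ force the hypothesis. In $\V$ choose increasing ordinals
$\alpha_\xi<\delta$ for $\xi<\theta$, with $\alpha_0$ as large as we wish, and
$P_{\alpha_{\xi+1}}$-names $\dot b_\xi$ such that $p$ forces that $\dot b_\xi$
belongs to $\dot B$ and avoids all closed null sets coded in
$\V_{\alpha_\xi}$. This is possible because a name for a real needs only
countably many conditions. Let $\alpha=\sup_\xi\alpha_\xi<\delta$. A closed
null set coded in $\V_\alpha$ is coded in some $\V_{\alpha_\eta}$, and then it
contains no $b_\xi$ with $\xi\ge\eta$.\QED

From now on all iterands are $\D$. In $\V_\delta$ let $\{I_k:k\in\omega\}$ be a
partition of $\omega$ into finite intervals. Put $\Omega=\bigcup_k2^{I_k}$, and
for $x\in2^\omega$ let $\hat x=\{x\rest I_k:k\in\omega\}\subseteq\Omega$. We
will prove that for $A,B\subseteq2^\omega$,
\begin{equation}\tag{$\star$}
\text{if $\hat a\cap\hat b$ is finite for all $a\in A$, $b\in B$, then
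$A\in\E$ or $B\in\E$.}
\end{equation}

Suppose that $B\notin\E$. By Lemma~\ref{cover} we can apply
Lemma~\ref{reflect} with $\theta=\omega_1$. Fix the resulting $\alpha$ and
$\langle b_\xi:\xi<\omega_1\rangle$, with $\alpha$ so large that the partition
is in $\V_\alpha$. For $X\subseteq\Omega$ let
$\varepsilon_k(X)=|X\cap2^{I_k}|\cdot2^{-|I_k|}$, and define
$$\I=\Big\{X\in\V_\alpha:X\subseteq\Omega\text{ and }
\sum_k\varepsilon_k(X)<\infty\Big\}.$$
Call a subset of $\Omega$ {\em small} if it is contained in a member of $\I$.
The small sets form an ideal containing the finite sets.

In each $\V_\beta$ with $\beta\ge\alpha$, given countably many small sets,
there is $Z\in\I$ which contains each of them modulo a finite set. Indeed, by
ccc there is a sequence $\langle X_n:n\in\omega\rangle\in\V_\alpha$ of members
of $\I$ such that each given set is contained in some $X_n$. Remove a finite
set from $X_n$ to make $\sum_k\varepsilon_k(X_n)<2^{-n}$, and take the union.

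The next lemma is the heart of the proof. It is modelled on the theorem of
Baumgartner and Dordal \cite{BD} that Hechler iterations preserve eventually
narrow sequences. The sets $Y_t$ below come from the usual analysis of names by
stems (see e.g.\ \cite{BH}).

\begin{lemma}\label{preserve}
Let $\alpha\le\beta\le\delta$ and let $X\in\V_\beta$ be a subset of $\Omega$.
If $X\cap\hat b_\xi=\emptyset$ for uncountably many $\xi$, then $X$ is small.
\end{lemma}
\Proof
We use induction on $\beta$.

{\sc Case 1}\quad $\beta=\alpha$. The closed set
$\{x:\hat x\cap X=\emptyset\}$ contains $b_\xi$ for uncountably many $\xi$. So
its measure $\prod_k(1-\varepsilon_k(X))$ is positive, and $X\in\I$.

{\sc Case 2}\quad $\beta>\alpha$ is a limit ordinal. If $\cf(\beta)>\omega$,
then $X$ appears earlier. Let $\cf(\beta)=\omega$ and let $\dot X$ be a name
for $X$. For uncountably many $\xi$ some $p_\xi\in G_\beta$ forces
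$\dot X\cap\hat b_\xi=\emptyset$. There is $\gamma\in[\alpha,\beta)$ such that
$p_\xi\in G_\gamma$ for uncountably many $\xi$. In $\V_\gamma$ let
$$Y=\{v\in\Omega:\text{some condition in $P_\beta/G_\gamma$ forces }
v\in\dot X\}.$$
Then $Y\cap\hat b_\xi=\emptyset$ whenever $p_\xi\in G_\gamma$. Hence $Y$ is
small, and $X\subseteq Y$.

{\sc Case 3}\quad $\beta=\gamma+1$ with $\gamma\ge\alpha$. Work in
$\V_\gamma$. Suppose that $T^*\in\D$ forces that $\dot X$ is disjoint from
$\hat b_\xi$ for uncountably many $\xi$. It suffices to find $T\le T^*$ and
$Z\in\I$ such that $T\Vdash\dot X\subseteq Z$.

There are an uncountable $\Gamma\subseteq\omega_1$ and conditions
$T_\xi\le T^*$ for $\xi\in\Gamma$, all with the same stem $s$, such that
$T_\xi\Vdash\dot X\cap\hat b_\xi=\emptyset$. For $t\in\omega^{<\omega}$ let
$$Y_t=\{v\in\Omega:\text{no condition with stem $t$ forces }v\notin\dot X\}.$$
These sets have the following properties.
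\begin{enumerate}
\item If $s\subseteq t\in T_\xi$, then $Y_t\cap\hat b_\xi=\emptyset$.
\item If $v\notin Y_t$, then $v\notin Y_{t^\frown m}$ for almost all $m$.
\item If a condition with stem $t$ forces $v\in\dot X$, then $v\in Y_t$.
\end{enumerate}
For (1) and (2), restrict the relevant tree to the nodes comparable with $t$,
respectively $t^\frown m$. Property (3) holds because conditions with the same
stem are compatible.

Let $\Sigma$ be the set of $t\supseteq s$ which belong to $T_\xi$ for
uncountably many $\xi\in\Gamma$. Thus $s\in\Sigma\subseteq T^*$. For
$t\in\Sigma$ choose $m_t$ such that for uncountably many $\xi\in\Gamma$ the
tree $T_\xi$ contains all the nodes $t^\frown m$ with $m\ge m_t$. These nodes
are in $\Sigma$. By (1) and the induction hypothesis, $Y_s$ and all the sets
$$Z_t=\bigcup_{m\ge m_t}Y_{t^\frown m}\qquad(t\in\Sigma)$$
are small. Choose $Z\in\I$ such that $Y_s\subseteq Z$ and $Z_t\setminus Z$ is
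finite for every $t\in\Sigma$.

Suppose that $t\in\Sigma$ and $Y_t\subseteq Z$. Applying (2) to the finitely
many elements of $Z_t\setminus Z$, we get $Y_{t^\frown m}\subseteq Z$ for
almost all $m$. Therefore we can build, level by level, a condition $T$ with
stem $s$ such that every $t\in T$ extending $s$ satisfies $t\in\Sigma$ and
$Y_t\subseteq Z$. Then $T\le T^*$. By (3), no extension of $T$ forces an
element of $\Omega\setminus Z$ into $\dot X$. So
$T\Vdash\dot X\subseteq Z$.\QED

We can now prove $(\star)$. Let $a\in A$. The finite set
$\hat a\cap\hat b_\xi$ is the same for uncountably many $\xi$. Removing it from
$\hat a$ and applying Lemma~\ref{preserve}, we see that $\hat a\subseteq Z$ for
some $Z\in\I$. The closed set $\{x:\hat x\subseteq Z\}$ is coded in $\V_\alpha$
and has measure $\prod_k\varepsilon_k(Z)=0$. Hence $a\in L_\alpha$. Thus
$A\subseteq L_\alpha$, and $A\in\E$.

To pass to sums, recall \cite[Theorem 2.2.4]{BJ} that for every meager
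$M\subseteq2^\omega$ there are $z\in2^\omega$ and a partition into finite
intervals $I_k$ such that
$$M\subseteq\{x:\forall^\infty k\ \ x\rest I_k\ne z\rest I_k\}.$$
If $M=A+B$, then $(\star)$ applies to $A+z$ and $B$. This proves the theorem
for $2^\omega$.

For $\mathbb R$ we handle the carries as in \cite{RS}. Suppose that
$A,B\subseteq\mathbb R$ are not in $\E$ and $A+B$ is meager. Passing to
translates of subsets, assume that $A,B\subseteq[0,1)$. Let
$\varphi(x)=\sum_ix(i)2^{-i-1}$. Since $\varphi$ maps closed null sets to
closed null sets, $A'=\varphi^{-1}(A)$ and $B'=\varphi^{-1}(B)$ are not in
$\E$. Take $z$ and $I_k$ for the meager set $M=\varphi^{-1}(A+B+\mathbb Z)$.
After merging the intervals in pairs and changing $z$, we may assume that
$z(\max I_k)=0$ for all $k$, and that each $x\in M$ differs from $z$ somewhere
on $I_k\setminus\{\max I_k\}$ for almost all $k$.

Read the elements of $2^{I_k}$ as binary numerals modulo $2^{|I_k|}$. Define a
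measure preserving homeomorphism $\psi$ by
$\psi(a)\rest I_k=z\rest I_k-a\rest I_k$. For $a\in A'$ and $b\in B'$ there is
$x\in M$ such that
$$x\rest I_k-(a\rest I_k+b\rest I_k)\in\{0,1\}\quad\text{for all }k.$$
(Add the truncations of $a$ and $b$ as binary fractions modulo 1, and take a
limit point.) If $\psi(a)\rest I_k=b\rest I_k$, then $x$ agrees with $z$ on
$I_k\setminus\{\max I_k\}$. So this happens only finitely often, and the sets
$\psi[A']$ and $B'$ contradict $(\star)$. Theorem~\ref{sum} is proved.\QED

If $H$ is a meager subgroup in this model, then $H+H=H$ gives $H\in\E$. A
filter with the Baire property is meager, and it is a translate of its dual
ideal, which is a subgroup of $2^\omega$. Theorem~\ref{main} follows.\QED

The ideal $\E$ in Theorem~\ref{sum} cannot be made smaller. Let
$B\subseteq2^\omega$ be an $F_\sigma$ null set, let $D$ be countable and dense,
and let $A$ be an $F_\sigma$ set of measure one disjoint from $D+B$. Then $A+B$
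is an $F_\sigma$ set missing $D$, so it is meager.

\medskip\noindent{\sc Example}\quad
The models of \cite{BGJS} and \cite{RS} both contain meager filters which are
not in $\E$.

Suppose first that $\cof(\M)=\aleph_1$, as in the model of \cite{RS}. Since
$\cof(\E)=\cof(\M)$ \cite{BS}, the ideal $\E$ has a base of $F_\sigma$ sets
$\{E_\xi:\xi<\omega_1\}$. Choose $X_\xi\notin E_\xi$ random over a countable
model containing the $X_\eta$ for $\eta<\xi$. These sets generate a filter
$\F\notin\E$ whose members have positive lower density, so $\F$ is meager.

Now take such an $\F$ in a model of GCH and add Cohen reals. The filter
generated by $\F$ still consists of sets of positive lower density. Any
sequence of closed null sets $C_n$ lies in an extension by a countable poset.
If it covered $\F$, then $\F$ would be covered in the ground model by countably
many sets of the form $\{X:p\Vdash X\in\dot C_n\}$. These are closed and null,
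a contradiction.\QED

\section{Models where $\cov(\N)$ is large and meager filters are null}
The conclusion of Theorem~\ref{old} is also compatible with a large part of
Martin's Axiom.
\begin{theorem}\label{ma}
Assume GCH and let $\theta<\lambda$ be regular uncountable cardinals. There is
a ccc extension in which
\begin{enumerate}
\item $\cov(\N)=\theta$ and $\non(\N)=2^{\aleph_0}=\lambda$,
\item $MA(\sigma\text{-centered})$ holds, and $MA_\kappa$ holds for all
$\kappa<\theta$,
\item the rectangle property holds and all meager filters are null.
\end{enumerate}
\end{theorem}
\Proof
A poset has {\em precaliber $\theta$} if every sequence of $\theta$ conditions
has a centered subsequence of length $\theta$. We prove a general statement
about such posets. The use of centered families and compactness is taken from
the work on the dual Borel conjecture by Carlson \cite{C}, Judah and Shelah
\cite{JS} and Pawlikowski \cite{Pa}.

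\begin{theorem}\label{rect}
Let $\theta$ be regular and uncountable and let $\cf(\delta)>\theta$. Consider
a finite support iteration of length $\delta$ whose iterands are forced to be
ccc, to have precaliber $\theta$ and to have infinite antichains. Then
$\V_\delta$ satisfies the rectangle property and $\cov(\N)\le\theta$.
\end{theorem}
\Proof
We first recall why finite support iterations of such posets have precaliber
$\theta$. At a limit step, make the supports a $\Delta$-system and use the
induction hypothesis at a stage above the root. At a successor step, let
$(p_\xi,\dot q_\xi)$, $\xi<\theta$, be given. By ccc some $p$ forces that
$p_\xi$ is in the generic filter for $\theta$ many $\xi$. Let $\dot\Gamma$ name
a set of $\theta$ such indices on which the $\dot q_\xi$ are centered. For
$\theta$ many $\xi$ there is $p'_\xi\le p,p_\xi$ forcing $\xi\in\dot\Gamma$, and
it remains to pass to a centered subsequence of the $p'_\xi$. This applies also
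to the tails of our iteration in the intermediate models.

\begin{lemma}\label{point}
Let $\alpha<\delta$. Suppose that $\langle F_\xi:\xi<\theta\rangle\in\V_\alpha$
is a sequence of closed sets and that, in $\V_\alpha$, every subsequence of
length $\theta$ has null intersection. Then every $x\in\V_\delta$ which lies in
$F_\xi$ for $\theta$ many $\xi$ belongs to $H_\alpha$.
\end{lemma}
\Proof
Fix $m$. Call $x$ {\em exceptional} if $x\notin O_{\alpha,m}$ and $x\in F_\xi$
for $\theta$ many $\xi$.

First we show that $\V_{\alpha+\omega}$ has no exceptional points. Work in
$\V_\alpha$, and let $R_l$ be the next $l$ steps of the iteration, for
$l\le\omega$. Suppose that $p\in R_\omega$ forces that $\dot x$ is exceptional.
For $\theta$ many $\xi$ choose $p_\xi\le p$ forcing $\dot x\in F_\xi$. There
are a finite $l\ge m$ and a set $\Gamma$ of size $\theta$ such that
$\{p_\xi:\xi\in\Gamma\}$ is a centered subset of $R_l$. The compact null set
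$\bigcap_{\xi\in\Gamma}F_\xi$ is contained in some $U^l_j$. So
$\bigcap_{\xi\in u}F_\xi\subseteq U^l_j$ for some finite nonempty
$u\subseteq\Gamma$. Take a common extension in $R_l$ of the $p_\xi$, $\xi\in u$,
and extend it at the next coordinate to force $c_\alpha(l)=j$. The resulting
condition forces $\dot x\in O_{\alpha,m}$, a contradiction.

Now work in $\V_{\alpha+\omega}$, and suppose that a condition $p$ in the rest
of the iteration forces that $\dot x$ is exceptional. Again there is a centered
family $\{p_\xi:\xi\in\Gamma\}$ below $p$ with $|\Gamma|=\theta$ and
$p_\xi\Vdash\dot x\in F_\xi$. By absoluteness, the compact sets
$F_\xi\setminus O_{\alpha,m}$, $\xi\in\Gamma$, have the finite intersection
property. So they have a common point in $\V_{\alpha+\omega}$. This point is
exceptional, which is impossible.\QED

In $\V_\delta$ let $A\times B\subseteq\bigcup_nK_n$, where the $K_n$ are closed
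and $B\notin\N$. Suppose that no $K_n$ contains a product of closed sets of
positive measure. We show that $A$ is null. By Lemma~\ref{cover},
Lemma~\ref{reflect} applies to $B$. Take $\alpha$ and
$\langle b_\xi:\xi<\theta\rangle$ from that lemma, with
$\langle K_n:n\in\omega\rangle$ coded in $\V_\alpha$. Put
$F^n_\xi=\{x:(x,b_\xi)\in K_n\}$. For every $\Gamma\subseteq\theta$ of size
$\theta$ in $\V_\alpha$,
$$\bigcap_{\xi\in\Gamma}F^n_\xi\ \times\
\mathrm{cl}\{b_\xi:\xi\in\Gamma\}\ \subseteq\ K_n,$$
and this inclusion is absolute. The second factor has positive measure, so the
first is null. For each $a\in A$ there is $n$ such that $a\in F^n_\xi$ for
$\theta$ many $\xi$. By Lemma~\ref{point}, $A\subseteq H_\alpha$.

To bound $\cov(\N)$, note that each real of $\V_\theta$ is in $H_\xi$ for all
large $\xi<\theta$. So for each $m$, Lemma~\ref{point} applies with
$\alpha=\theta$ to the sets $2^\omega\setminus O_{\xi,m}$. For a point outside
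$\bigcup_{\xi<\theta}H_\xi$ there is $m$ such that it lies in $\theta$ of these
sets. Hence the sets $H_\xi$, $\xi\le\theta$, cover $2^\omega$.\QED

To prove Theorem~\ref{ma}, iterate for $\lambda$ steps, with the usual
bookkeeping, all ccc posets of size $<\theta$ and all $\sigma$-centered posets
of size $<\lambda$. Multiply each by Cohen forcing to provide an infinite
antichain. This gives (2) and $2^{\aleph_0}=\lambda$, hence
$\cov(\N)\ge\theta$ and $\non(\N)=\lambda$. All iterands have precaliber
$\theta$, so $\cov(\N)=\theta$ and the rectangle property holds.

Finally, let $\F$ be a meager filter and let $M$ be a meager $F_\sigma$ set
containing its dual ideal. Then $\F\times\F\subseteq\{(x,y):x+y\in M\}$. By
Steinhaus' theorem this $F_\sigma$ set contains no product of closed sets of
positive measure. So $\F$ is null.\QED

\section{Meager filters from small nonmeasurable sets}
We now show that the assumption $\theta<\lambda$ in Theorem~\ref{ma} is
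necessary. The first of the following sufficient conditions is due to
Talagrand \cite{T}, and the other two are from \cite{BGJS}.
\begin{theorem}\label{known}
There is a meager nonmeasurable filter if $\cov(\N)=2^{\aleph_0}$, if there is
a generalized Sierpi\'nski set of regular uncountable size, or if
$\non(\N)<\mathfrak b$.\QED
\end{theorem}
The last inequality has to be strict, since $\non(\N)=\mathfrak b$ in the
models of Theorem~\ref{ma}. Each of the first two conditions implies
$\non(\N)\le\cov(\N)$. So does $\non(\N)=\aleph_1$, whose sufficiency is the
open problem of \cite{BGJS}.

\begin{theorem}\label{zfc}
If $\non(\N)\le\cov(\N)$, then there is a meager nonmeasurable filter.
\end{theorem}
\Proof
As in \cite{BGJS}, the filter will be meager because the densities of its
members stay away from zero. However, we generate it by $\non(\N)$ compact sets
rather than by $\non(\N)$ points.

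Define consecutive intervals $I_k$ and numbers $w_k,h_k$ by recursion. Given
$J_k=\bigcup_{l<k}I_l$, choose $w_k\ge2$ so large that, with $h_k=(w_k)^k$,
\begin{equation}\label{size}
2^{|J_k|}\,h_k\,(1-2^{-k})^{w_k}\le2^{-k}.
\end{equation}
A {\em $k$-table} is an array $\langle t(i,j):i<h_k,\ j<w_k\rangle$ of subsets
of $I_k$, with $h_k$ rows. For $b\subseteq I_k$ let $d(b)=|b|/|I_k|$. The
{\em pattern} of $n\in I_k$ is the set $\{(i,j):n\in t(i,j)\}$. The table is
{\em balanced} if for each of the $2^{h_kw_k}$ possible patterns, the set $b$ of
points with that pattern has $d(b)\le2\cdot2^{-h_kw_k}$. By the law of large
numbers we can take $I_k\neq\emptyset$ so long that a uniformly random
$k$-table is balanced with probability at least $1-2^{-k}$.

Give the space of sequences $\langle t(k):k\in\omega\rangle$, where $t(k)$ is a
$k$-table, the product of the uniform measures. Do the same for $\prod_kh_k$.
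Both measures are atomless, so both spaces are isomorphic to
$(2^\omega,\mu)$. Let $\kappa=\non(\N)$. By the Borel--Cantelli lemma there is
a non-null family $\{t_\alpha:\alpha<\kappa\}$ such that for each $\alpha$,
almost all the tables $t_\alpha(k)$ are balanced.

We will choose $e_\alpha\in\prod_kh_k$ for $\alpha<\kappa$. Let $S_\alpha(k)$
be the set of entries in row $e_\alpha(k)$ of $t_\alpha(k)$, and let
$$K_\alpha=\{X\subseteq\omega:\forall k\ \ X\cap I_k\in S_\alpha(k)\}.$$

\begin{lemma}\label{meager}
The $e_\alpha$ can be chosen so that every intersection of finitely many
members of $\bigcup_{\alpha<\kappa}K_\alpha$ meets almost all $I_k$.
\end{lemma}
\Proof
For finite $u\subseteq\kappa$ and $m\ge1$ let $\mathcal B_k(u,m)$ consist of
all sets
$$I_k\cap\bigcap_{\beta\in u}\bigcap_{l<m}v_{\beta,l},\qquad
\text{where }v_{\beta,l}\in S_\beta(k).$$
There are at most $(w_k)^{m|u|}$ of them. By induction we arrange that for all
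$u$ and $m$,
\begin{equation}\label{dense}
\exists\rho>0\ \ \forall^\infty k\ \ \forall b\in\mathcal B_k(u,m)\quad
d(b)\ge\rho .
\end{equation}
This holds for $u=\emptyset$, and it clearly implies the lemma.

Suppose that (\ref{dense}) holds for all finite $u\subseteq\alpha$ and all $m$.
Fix such $u,m$ and a witness $\rho$. Choose $r$ with
$2(1-2^{-m})^r\le\rho/2$. Call a row of $t_\alpha(k)$ {\em bad} for
$b\subseteq I_k$ if some intersection $c$ of $m$ of its entries, repetitions
allowed, satisfies $d(b\cap c)<\rho/(2r)$.

If $t_\alpha(k)$ is balanced and $d(b)\ge\rho$, then fewer than $r$ rows are
bad for $b$. Otherwise take witnesses $c_1,\dots,c_r$ from different rows. Then
$d(b\setminus\bigcup_lc_l)>\rho/2$. On the other hand, the pattern of a point
outside $\bigcup_lc_l$ omits, in each of these $r$ rows, one of at most $m$
specified positions. The proportion of such patterns is at most
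$(1-2^{-m})^r$. Thus
$$d\Big(I_k\setminus\bigcup_lc_l\Big)\le2(1-2^{-m})^r\le\rho/2,$$
a contradiction.

It follows that for almost all $k$, the proportion of rows which are bad for
some $b\in\mathcal B_k(u,m)$ is at most
$$r\,(w_k)^{m|u|}/h_k\le r\,2^{m|u|-k}.$$
Hence the set of $e\in\prod_kh_k$ which select such a row infinitely often is
null. There are fewer than $\kappa\le\cov(\N)$ pairs $(u,m)$, so we can choose
$e_\alpha$ outside all these null sets. Then $\rho/(2r)$ witnesses
(\ref{dense}) for $u\cup\{\alpha\}$ and $m$.\QED

Let $\F$ be generated by $\bigcup_\alpha K_\alpha$ and the cofinite sets. By
Lemma~\ref{meager} it is a proper filter, and it is contained in the meager set
$\{X:\forall^\infty k\ X\cap I_k\ne\emptyset\}$.

\begin{lemma}\label{nonnull}
$\F$ meets every closed set $C$ of positive measure.
\end{lemma}
\Proof
Identify subsets of $I_k$ with elements of $2^{I_k}$. For $s\in2^{J_k}$ let
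$[s]=\{x:s\subseteq x\}$ and put
$$\nu(s)=\frac{\mu(C\cap[s])}{\mu([s])},\qquad
W(s)=\{v\in2^{I_k}:\nu(s\cup v)\ge\nu(s)-2^{-k}\}.$$
The proportion $\gamma$ of elements of $2^{I_k}$ which lie in $W(s)$ is at
least $2^{-k}$. This is clear if $\nu(s)\le2^{-k}$. Otherwise, since $\nu(s)$
is the average of the numbers $\nu(s\cup v)\le1$, we have
$\nu(s)\le\gamma+\nu(s)-2^{-k}$.

Call a $k$-table {\em good} if for every $s\in2^{J_k}$, every row has an entry
in $W(s)$. By (\ref{size}), a random $k$-table fails to be good with
probability at most $2^{-k}$. Since $\{t_\alpha:\alpha<\kappa\}$ is not null,
there are $\alpha$ and $k_0$ such that $t_\alpha(k)$ is good for all
$k\ge k_0$. We may assume that $2^{1-k_0}<\mu(C)$.

Choose $s_{k_0}\in2^{J_{k_0}}$ with $\nu(s_{k_0})\ge\mu(C)$. For $k\ge k_0$
pick $v_k\in S_\alpha(k)\cap W(s_k)$ and let $s_{k+1}=s_k\cup v_k$. Then
$\nu(s_k)\ge\mu(C)-2^{1-k_0}>0$ for all $k\ge k_0$. As $C$ is closed,
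$x=\bigcup_ks_k$ belongs to $C$. It is a finite modification of a member of
$K_\alpha$, so $x\in\F$.\QED

Thus $\F$ is not null, and therefore it is not measurable.\QED

\begin{corollary}
If there is a nonmeasurable set of size $\aleph_1$, then there is a meager
nonmeasurable filter.\QED
\end{corollary}

So if all meager filters are null, then $\cov(\N)<\non(\N)$. By
Theorem~\ref{ma} there is no other restriction on regular values of these two
cardinals. Our last example shows that the inequality alone does not make all
meager filters null.

\medskip\noindent{\sc Example}\quad
In the Mathias model, where $\cov(\N)<\non(\N)=\mathfrak b$, there is a meager
nonmeasurable filter.

Let $\{t_\alpha:\alpha<\omega_1\}$ list the sequences of tables from the ground
model of CH which are almost always balanced. Lemma~\ref{meager} applies, since
$\aleph_1\le\cov(\N)$. For Lemma~\ref{nonnull} we only need some $t_\alpha$
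which is almost always good. By the Laver property there is in the ground model
a sequence of lists, the $k$-th having at most $k+1$ members, such that the set
of $k$-tables which are not good is on the $k$-th list. Discard the members of
probability greater than $2^{-k}$. The union of the remaining ones has
probability at most $(k+1)2^{-k}$. By the Borel--Cantelli lemma in the ground
model, some $t_\alpha$ avoids these unions for almost all $k$.\QED

\end{document}
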